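\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\fR}{\mathfrak R}
\newcommand{\FE}{\psi_{\rm E}}
\newcommand{\FH}{\psi_{\rm H}}
\newcommand{\PsiM}{\Psi_{\rm M}}
\newcommand{\Cv}{C_{\rm v}}
\newcommand{\GL}{{\rm GL}^+(d)}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\oP}{\overline P_n}
\newcommand{\uP}{\underline P_n}
\newcommand{\oT}{\overline\theta_n}
\newcommand{\uT}{\underline\theta_n}
\newcommand{\oy}{\overline y_n}
\renewcommand{\d}{\,{\rm d}}

\begin{document}

\noindent{\LARGE\bf Finite thermoelastoplasticity and creep:\\[.2em]
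existence by a single limit passage}

\bigskip\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\small{\it Abstract.}
A short proof is given of the existence theorem of Roub\'\i\v cek and
Stefanelli for a heat-conducting viscoplastic body with inertia at large
strains. Deformation, plastic strain, and temperature are advanced in turn, and
one limit passage yields a weak solution. Existence is obtained in the original
generality, including critical growth of the elastic stress. The original
theorem also asserts an energy equality. This is proved here for Lipschitz
continuous stresses; for merely continuous ones we obtain only an inequality.\par}

\section{Introduction}

Plastic flow and creep produce heat, and heat in turn changes the yield stress
and the viscosity of a material. At {\it large strains} this feedback is hard to
analyze, since the stored energy is not convex and the heat source is merely
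integrable. If {\it inertia} is kept and the elastic response is undamped, the
total strain rate is not controlled either.

This note concerns the model of Roub\'\i\v cek and Stefanelli \cite{RS}, which
has all these features. Its unknowns are the deformation $y$, the plastic strain
$P$, and the temperature $\theta$, and its stored energy contains $\nabla^2y$
and $\nabla P$. Their main result \cite[Thm.~3.2]{RS} is the existence of weak
solutions. They smooth the dissipation potential, regularize the heat source,
and apply a Galerkin method to all three equations. Two successive limits
follow, each with a proof of strong convergence of $\nabla P$ and of the plastic
rate.

Isothermal quasistatic viscoplasticity at finite strain was treated in
\cite{MRS} by incremental minimization, a method going back to \cite{OS}. For
dynamic models close to the present one see \cite[Sect.~9.4]{KR} and \cite{DRS};
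the latter includes Kelvin-Voigt damping and again uses a Galerkin method.
Updating the fields one at a time is a familiar device in thermoviscoelasticity
\cite{BFK,MR}, in small-strain dynamics \cite{RT}, and for gradient flows
\cite{MRSt}.

Our simplification is to give each equation its own approximation within one
staggered scheme. The momentum equation is discretized in space only, with $P$
frozen, so it has an exact energy identity despite the nonconvexity. The flow
rule is discretized in time only and solved by minimization, so it needs no
smoothing and holds as an equation in $L^2$. The discrete plastic rate is then a
bounded function, so the heat source needs no regularization. There is one limit
passage, with one monotonicity argument. Strong convergence of $\nabla P$ is
never needed, nor are the Galerkin seminorms of \cite{RS}.

We keep three classical tools which \cite{RS} also uses: the determinant bound
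of \cite{HK}, the temperature test of \cite{BG,FM}, and the chain-rule argument
for doubly nonlinear equations, cf.\ \cite{Br,CV}. We also address two points
not justified in \cite{RS}. One is the strong convergence of the driving stress
at critical growth, which Lemma~\ref{lem} supplies. The other is the energy
equality, where our result falls short of the printed statement, see
Remark~\ref{rem-energy}.

Section~\ref{sec-model} recalls the model, Section~\ref{sec-ex} states the
assumptions and the theorem, and Section~\ref{sec-proof} contains the proof.

\section{The model and its energetics}\label{sec-model}

Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be a bounded smooth domain with boundary
$\Gamma$ and outer normal $\nu$. Put $I=[0,T]$, $Q=I\times\Omega$, and
$\Sigma=I\times\Gamma$. The stored energy is
\[
\PsiM(\nabla y,P)=\int_\Omega W(\nabla y,P)+\frac{\kappa_0}2|\nabla^2y|^2
+\frac{\kappa_1}q|\nabla P|^q\d x,\qquad W(F,P)=\FE(FP^{-1})+\FH(P),
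\]
with $W=+\infty$ unless $P\in\GL=\{\det P>0\}$. Writing $F_{\rm el}=FP^{-1}$, we
have
\[
\partial_FW=\FE'(F_{\rm el})P^{-\top},\qquad
\partial_PW=-F_{\rm el}^\top\FE'(F_{\rm el})P^{-\top}+\FH'(P).
\]
The dissipation potential $\fR(\theta;R)$ depends on the plastic rate
$R=\dot PP^{-1}$. Given the heat capacity $c_{\rm v}$ and the conductivity
$\mathbb K$, set
\[
\xi(\theta,R)=\partial_R\fR(\theta;R){:}R,\qquad
\Cv(\theta)=\int_0^\theta c_{\rm v}(s)\d s,\qquad
\mathscr K(P,\theta)=(\det P)P^{-1}\mathbb K(\theta)P^{-\top}.
\]
With $\Delta_qP={\rm div}(|\nabla P|^{q-2}\nabla P)$, the system reads
\begin{subequations}\label{system}
\begin{align}
&\varrho\ddot y={\rm div}\,\varSigma_{\rm el}+g(y),\qquad
\varSigma_{\rm el}=\partial_FW(\nabla y,P)-\kappa_0\,{\rm div}\nabla^2y,\\
&\partial_R\fR(\theta;\dot PP^{-1})
+\big(\partial_PW(\nabla y,P)-\kappa_1\Delta_qP\big)P^\top\ni0,\label{flow}\\
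&\partial_t\Cv(\theta)={\rm div}\big(\mathscr K(P,\theta)\nabla\theta\big)
+\xi(\theta,\dot PP^{-1}).
\end{align}
\end{subequations}
The initial values of $(y,\dot y,P,\theta)$ are $(y_0,v_0,P_0,\theta_0)$, and on
$\Sigma$ we impose
\begin{gather*}
\varSigma_{\rm el}\nu-{\rm div}_{\rm S}(\kappa_0\nabla^2y\,\nu)=N(y_\flat-y),
\qquad\nabla^2y{:}(\nu\otimes\nu)=0,\\
P=P_0,\qquad\mathscr K(P,\theta)\nabla\theta{\cdot}\nu=K(\theta_\flat-\theta).
\end{gather*}
In \cite{RS} the boundary value of $P$ is the identity matrix. The total energy
\[
E=\int_\Omega\frac\varrho2|\dot y|^2+\Cv(\theta)\d x+\PsiM(\nabla y,P)
+\int_\Gamma\frac N2|y|^2\d S
\]
of a smooth solution obeys the balance
\begin{equation}\label{balance}
E(t)=E(0)+\int_0^t\!\!\int_\Omega g(y){\cdot}\dot y\d x\d s
+\int_0^t\!\!\int_\Gamma Ny_\flat{\cdot}\dot y+K(\theta_\flat-\theta)\d S\d s.
\end{equation}
For weak solutions, $\int_0^ty_\flat{\cdot}\dot y\d s$ stands for
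$[y_\flat{\cdot}y]_0^t-\int_0^t\dot y_\flat{\cdot}y\d s$, as in \cite{RS}.

\section{Existence of weak solutions}\label{sec-ex}

We omit target spaces from the notation for function spaces. The product and
norm of $L^2(\Omega)$ are $(\cdot,\cdot)$ and $\|\cdot\|$; a subscript $\Gamma$
refers to $L^2(\Gamma)$. Let $\varrho,\kappa_0,\kappa_1>0$ and $N,K\ge0$, and
assume the following.
\begin{itemize}
\item[(A1)] $\FE\in C^1(\R^{d\times d})$ is nonnegative and
$|\FE'(F)|\le C(1+|F|^{p/2-1})$, where $2\le p<\infty$, and $p\le6$ if $d=3$.
\item[(A2)] $\FH$ is $C^1$ on $\GL$ and $+\infty$ elsewhere, and
$\FH(P)\ge\epsilon(\det P)^{-r}$ on $\GL$, where $\epsilon>0$, $q>d$, and
$r\ge qd/(q-d)$.
\item[(A3)] $\mathbb K$ and $c_{\rm v}$ are continuous and bounded, $\mathbb K$
is uniformly positive definite, and $\inf c_{\rm v}>0$.
\item[(A4)] $\fR(\theta;R)=\sigma_{\rm Y}(\theta)|R|+\fR_2(\theta;R)$, with
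$\sigma_{\rm Y}\ge0$ continuous and bounded and $\fR_2\ge0$ of class $C^1$. The
function $\fR(\theta;\cdot)$ is convex and even, and for some $a_\fR>0$
\[
a_\fR|R|^2\le\fR(\theta;R)\le(1+|R|^2)/a_\fR,\qquad
(Z_1-Z_2){:}(R_1-R_2)\ge a_\fR|R_1-R_2|^2
\]
whenever $Z_i\in\partial_R\fR(\theta;R_i)$.
\item[(A5)] $y_0\in H^2(\Omega)$, $v_0\in L^2(\Omega)$,
$P_0\in W^{1,q}(\Omega)$, $\FH(P_0)\in L^1(\Omega)$, and
$0\le\theta_0\in L^1(\Omega)$.
\item[(A6)] $g$ is continuous and bounded, $0\le\theta_\flat\in L^1(\Sigma)$,
and $y_\flat\in W^{1,1}(I;L^2(\Gamma))$.
\end{itemize}
We split the momentum equation into its principal part and the remaining forces,
\begin{align*}
a(y,w)&=\kappa_0(\nabla^2y,\nabla^2w),\\
\langle f(t,y,P),w\rangle&=(g(y),w)-(\partial_FW(\nabla y,P),\nabla w)
-N(y-y_\flat(t),w)_\Gamma.
\end{align*}

\begin{definition}[Weak solution]\label{def}
A weak solution is a triple
\begin{gather*}
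y\in L^\infty(I;H^2(\Omega))\cap H^1(I;L^2(\Omega)),\qquad
P\in L^\infty(I;W^{1,q}(\Omega))\cap H^1(I;L^2(\Omega)),\\
0\le\theta\in L^1(I;W^{1,1}(\Omega)),
\end{gather*}
with $1/\det P\in L^\infty(Q)$ and $\Delta_qP\in L^2(Q)$, such that:
\begin{itemize}
\item[\rm(i)] for all smooth $\tilde y$ with $\tilde y(T)=0$,
\[
\int_0^Ta(y,\tilde y)-\varrho(\dot y,\partial_t\tilde y)
-\langle f(t,y,P),\tilde y\rangle\d t=\varrho(v_0,\tilde y(0));
\]
\item[\rm(ii)] the inclusion \eqref{flow} holds a.e.\ in $Q$;
\item[\rm(iii)] for all smooth $\tilde\theta$ with $\tilde\theta(T)=0$,
\begin{multline*}
\int_Q\mathscr K(P,\theta)\nabla\theta{\cdot}\nabla\tilde\theta
-\Cv(\theta)\partial_t\tilde\theta-\xi(\theta,\dot PP^{-1})\tilde\theta\d x\d t\\
=\int_\Sigma K(\theta_\flat-\theta)\tilde\theta\d S\d t
+\int_\Omega\Cv(\theta_0)\tilde\theta(0)\d x;
\end{multline*}
\item[\rm(iv)] $y(0)=y_0$, $P(0)=P_0$, and $P=P_0$ on $\Sigma$.
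\end{itemize}
\end{definition}

Integrating the subgradient inequality in (ii) gives the variational form of the
flow rule used in \cite{RS}.

\begin{theorem}[Existence of weak solutions]\label{thm}
Under {\rm(A1)--(A6)} there is a weak solution with $P\in C(\overline Q;\GL)$.
The map $t\mapsto(y,\dot y,P,\Cv(\theta))(t)$ is weakly continuous in
$H^2\times L^2\times W^{1,q}\times L^1$, and \eqref{balance} holds with
``$\le$'' for every $t\in I$. Equality holds for every $t\in I$ if $\FE'$ is
Lipschitz continuous, and also if $\dot y\in L^1(I;H^1(\Omega))$.
\end{theorem}

\begin{remark}[{\sl The hypotheses}]\upshape
Conditions (A1)--(A6) are those of \cite[(3.1)]{RS}, where $p$ is the Sobolev
exponent $2^*$. The bound on $r$ is misprinted there and is taken from
\cite[Rem.~2.6]{RS}. The proof in \cite{RS} invokes a time regularity of
$y_\flat$ which is missing from the list; (A6) supplies it. We have also
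restored $\FH'$ in the flow rule and $\varrho$ in front of $v_0$, and corrected
the sign of the boundary heat flux in \eqref{balance}.
\end{remark}

\begin{remark}[{\sl The energy equality}]\label{rem-energy}\upshape
In \cite[Thm.~3.2]{RS}, equality in \eqref{balance} is asserted for every $\FE$
satisfying (A1). {\it We neither prove nor disprove it in that generality.} The
proof of \cite[Prop.~4.4]{RS} derives it from the mechanical energy equality,
which requires testing the momentum equation by $\dot y$. That test is described
as formal in \cite[Sect.~2]{RS}, and only the test of the flow rule is justified
afterwards. The obstacle is that $\nabla\dot y$ need not be a function. Formula
\eqref{defect} below identifies the possible defect. The Lipschitz case covers
the quadratic energy proposed in \cite[Sect.~3]{RS} for small elastic strains.
\end{remark}

\section{Staggered approximation, stability, convergence}\label{sec-proof}

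We begin with some consequences of (A4). By convexity and quadratic growth,
\begin{equation}\label{Zgrowth}
|Z|\le C(1+|R|)\qquad\text{for all }Z\in\partial_R\fR(\theta;R).
\end{equation}
For $R\ne0$ there is only one subgradient, denoted by $Z^\circ(\theta,R)$. We
set $Z^\circ(\theta,0)=0$, which is a subgradient by evenness. Then $Z^\circ$ is
continuous in $\theta$. Moreover,
$\xi=\sigma_{\rm Y}|R|+\partial_R\fR_2{:}R$ is jointly continuous and
$0\le\xi\le C(1+|R|^2)$.

Let $\Phi(P)=\frac{\kappa_1}q\int_\Omega|\nabla P|^q\d x$ on
$P_0+W_0^{1,q}(\Omega)$, and $\Phi=+\infty$ elsewhere in $L^2(\Omega)$. This
functional is convex and lower semicontinuous. Compactly supported variations
show that $X\in\partial\Phi(P)$ implies $X=-\kappa_1\Delta_qP$. We write the
mechanical energy and the work of the loads as
\begin{align*}
\cE(t,y,v,P)&=\frac\varrho2\|v\|^2+\PsiM(\nabla y,P)
+\frac N2\|y-y_\flat(t)\|_\Gamma^2,\\
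\cL(t;y)&=\int_0^t(g(y),\dot y)-N(y-y_\flat,\dot y_\flat)_\Gamma\d s.
\end{align*}

Give $H^2(\Omega)$ the scalar product $(u,w)+a(u,w)$, and let
$\lambda_1\le\lambda_2\le\dots$ be its eigenvalues relative to $L^2(\Omega)$.
The eigenfunctions are smooth on $\overline\Omega$ by elliptic regularity. Let
$V_n$ be the span of the first $n$ of them. The projection $\Pi_n$ onto $V_n$ is
orthogonal in both $L^2$ and $H^2$. By interpolation it is bounded in $H^1$,
uniformly in $n$.

Choose a time step $\tau\le1/\lambda_n$ with $T/\tau\in\mathbb N$. Put
$t_k=k\tau$, $I_k=(t_{k-1},t_k]$, and
$\theta_\flat^k=\min(n,\frac1\tau\int_{I_k}\theta_\flat\d t)$. Start from
\[
y_n(0)=\Pi_ny_0,\qquad\dot y_n(0)=\Pi_nv_0,\qquad P^0=P_0,\qquad
\theta^0=\min(n,\theta_0),
\]
and perform three steps for each $k=1,\dots,T/\tau$.
\begin{itemize}
\item[(S1)] Continue $y_n$ to $I_k$, as a $C^1$ function with values in $V_n$,
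by solving
\[
\varrho(\ddot y_n,w)+a(y_n,w)=\langle f(t,y_n,P^{k-1}),w\rangle
\qquad\forall w\in V_n.
\]
\item[(S2)] Let $P^k$ minimize
\[
P\mapsto\PsiM(\nabla y_n(t_k),P)+\tau\int_\Omega
\fR\Big(\theta^{k-1};\frac{P-P^{k-1}}\tau(P^{k-1})^{-1}\Big)\d x
\]
on $P_0+W_0^{1,q}(\Omega)$, and put
$R^k=\frac1\tau(P^k-P^{k-1})(P^{k-1})^{-1}$.
\item[(S3)] Find $0\le\theta^k\in H^1(\Omega)$ such that, for all
$w\in H^1(\Omega)$,
\begin{multline*}
\frac1\tau\big(\Cv(\theta^k)-\Cv(\theta^{k-1}),w\big)
+\big(\mathscr K(P^k,\theta^{k-1})\nabla\theta^k,\nabla w\big)\\
=\big(\xi(\theta^{k-1},R^k),w\big)+K(\theta_\flat^k-\theta^k,w)_\Gamma.
\end{multline*}
\end{itemize}
On $I_k$ we set
\begin{gather*}
\oy=y_n(t_k),\qquad\oP=P^k,\qquad\uP=P^{k-1},\qquad\oT=\theta^k,\qquad
\uT=\theta^{k-1},\\
R_n=R^k,\qquad\theta_{\flat,n}=\theta_\flat^k,\qquad\xi_n=\xi(\uT,R_n),\qquad
G_n=\partial_PW(\nabla\oy,\oP).
\end{gather*}
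The piecewise affine interpolant of the $P^k$ is $P_n$, so that
$\dot P_n=R_n\uP$. The constants $c,C>0$ below do not depend on $n$.

\begin{proposition}[Discrete solution and a-priori estimates]\label{prop-est}
The scheme is solvable, and all $P^k$ take values in a compact subset of $\GL$
independent of $n$. There are $Z_n\in\partial_R\fR(\uT;R_n)$ and
$X_n\in\partial\Phi(\oP)$, constant in time on each $I_k$, with
\begin{equation}\label{EL}
Z_n\uP^{-\top}+G_n+X_n=0\qquad\text{a.e.\ in }Q.
\end{equation}
With $\gamma=20/19$, one has
\begin{subequations}\label{est}
\begin{align}
&\|y_n\|_{L^\infty(I;H^2)}+\|\dot y_n\|_{L^\infty(I;L^2)}
+\|P_n\|_{L^\infty(I;W^{1,q})}+\|\dot P_n\|_{L^2(Q)}\le C,\label{est-a}\\
&\|Z_n\|_{L^2(Q)}+\|X_n\|_{L^2(Q)}+\|\xi_n\|_{L^1(Q)}\le C,\label{est-b}\\
&\|\oT\|_{L^\infty(I;L^1)}+\|\oT\|_{L^\gamma(I;W^{1,\gamma})}\le C.\label{est-c}
\end{align}
\end{subequations}
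\end{proposition}

\begin{proof}
{\it The determinant.} We recall the argument of \cite{HK}. Suppose
$\Phi(P)+\int_\Omega\FH(P)\d x\le C$. Then $P$ is bounded in
$W^{1,q}\subset C^{0,\alpha}$ with $\alpha=1-d/q$. If $\det P$ attains its
minimum $\delta\ge0$ at $x_0\in\overline\Omega$, then
\[
\int_\Omega(\delta+C|x-x_0|^\alpha)^{-r}\d x\le C.
\]
Since $\alpha r\ge d$, the integral tends to infinity as $\delta\to0$, uniformly
in $x_0$. So the values of $P$ lie in a compact subset of $\GL$ determined by
the bound. On such a set, (A1) gives
\begin{equation}\label{Wgrowth}
|W|+|\partial_FW|+|\partial_PW|\le C(1+|F|^{p/2}).
\end{equation}
As $H^1\subset L^p$, both stresses are bounded in $L^2(\Omega)$ when $y$ is
bounded in $H^2(\Omega)$.

{\it The mechanical steps.} Peano's theorem solves (S1) locally. The test by
$\dot y_n$ gives
\begin{equation}\label{S1energy}
\frac{\rm d}{{\rm d}t}\cE(t,y_n,\dot y_n,P^{k-1})
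=\frac{\rm d}{{\rm d}t}\cL(t;y_n)\le C(1+\|\dot y_\flat\|_\Gamma)(1+\cE),
\end{equation}
so the solution extends to all of $I_k$. In (S2), a minimizing sequence has a
subsequence converging weakly in $W^{1,q}$ and uniformly, with values in a
compact subset of $\GL$. Its limit is a minimizer. Comparison with $P^{k-1}$
yields
\[
\PsiM(\nabla y_n(t_k),P^k)+a_\fR\tau\|R^k\|^2
\le\PsiM(\nabla y_n(t_k),P^{k-1})+\tau|\Omega|/a_\fR.
\]
Together with \eqref{S1energy} and Gronwall's lemma, this bounds $\cE$ and
$\|R_n\|_{L^2(Q)}$, whatever the temperatures are. This proves \eqref{est-a} and
the claim on the values of $P^k$.

The last term in (S2) is a convex continuous functional $\mathcal D$ on
$L^2(\Omega)$. Comparing $P^k$ with $P^k+s(\tilde P-P^k)$, where
$\Phi(\tilde P)<\infty$, and letting $s\downarrow0$, we find
\[
-\partial_PW(\nabla y_n(t_k),P^k)\in\partial(\Phi+\mathcal D)(P^k)
=\partial\Phi(P^k)+\partial\mathcal D(P^k).
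\]
The subdifferential of the integral functional $\mathcal D$ is computed
pointwise, which gives \eqref{EL}. Now \eqref{est-b} follows from
\eqref{Zgrowth}, \eqref{EL}, and \eqref{Wgrowth}.

{\it The thermal step.} Extend $\Cv$ to an odd function. Since $R^k$ is bounded,
(S3) has square-integrable data. Its operator is Lipschitz continuous and
strongly monotone on $H^1(\Omega)$, so it has a solution. The test by
$\min(\theta^k,0)$ shows $\theta^k\ge0$.

Let $\beta:[0,\infty)\to[0,1]$ be smooth, Lipschitz, and nondecreasing, and put
$B(\theta)=\int_0^\theta c_{\rm v}\beta\d s$. Then
$B(\theta^k)-B(\theta^{k-1})\le(\Cv(\theta^k)-\Cv(\theta^{k-1}))\beta(\theta^k)$.
Testing (S3) by $\beta(\theta^k)$ and summing, we get
\begin{multline}\label{beta}
\int_\Omega B(\theta^k)\d x
+c\int_0^{t_k}\!\!\int_\Omega\beta'(\oT)|\nabla\oT|^2\d x\d t\\
\le\int_\Omega B(\theta_0)\d x+\int_Q\xi_n\beta(\oT)\d x\d t
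+\int_\Sigma K\theta_{\flat,n}\beta(\oT)\d S\d t.
\end{multline}
The right-hand side is bounded. Following \cite{BG,FM}, take
$\beta(\theta)=1-(1+\theta)^{-1/5}$. Then $B(\theta)\ge c\theta-C$, so $\oT$ is
bounded in $L^\infty(I;L^1)$, and $u_n=(1+\oT)^{2/5}$ is bounded in
$L^\infty(I;L^2)\cap L^2(I;H^1)\subset L^{10/3}(Q)$. Since $\oT\le u_n^{5/2}$ and
$\nabla\oT=\frac52u_n^{3/2}\nabla u_n$, H\"older's inequality with
$\frac9{20}+\frac12=\frac1\gamma$ gives \eqref{est-c}.
\end{proof}

The stress $G_n$ will be multiplied by the weakly convergent $\dot P_n$, so it
has to converge strongly in $L^2(Q)$. The next lemma ensures this. It is
immediate except at the critical exponent $(d,p)=(3,6)$, where the estimates in
\cite{RS} give only boundedness of this stress. For that case we use Strichartz
estimates on short time intervals, as in \cite{BGT}. A boundary layer is treated
separately, in the spirit of \cite{IP}, by a multiplier of Rellich-Morawetz
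type.

\begin{lemma}[Strong convergence of the strains]\label{lem}
If a subsequence of $y_n$ converges in $C(I;H^1(\Omega))$, then its gradients
converge in $L^p(Q)$.
\end{lemma}

\begin{proof}
Unless $(d,p)=(3,6)$, the gradients are bounded in $L^\sigma(Q)$ for some
$\sigma>p$, and the claim follows by interpolation.

Let $(d,p)=(3,6)$, and let $z$ be a component of $y_n-y_{n'}$. We show that
$\nabla z\to0$ in $L^6(Q)$ as $n,n'\to\infty$. For any $w\in H^2(\Omega)$, the
left-hand side of (S1) equals $\langle f,\Pi_nw\rangle$. Rescaling time, we may
therefore take $\varrho=\kappa_0=1$ and assume that, uniformly in time,
\begin{equation}\label{z}
|(\ddot z,w)+a(z,w)|\le C\|w\|_{H^1},\qquad\|z\|_{H^2}+\|\dot z\|\le C,\qquad
\|z\|_{H^1}=o(1).
\end{equation}

{\it The interior.} Let $u=\chi z$ with a real $\chi\in C_c^\infty(\Omega)$. The
commutator $[\Delta^2,\chi]$ has order three, so $h=\ddot u+\Delta^2u$ is bounded
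in $L^\infty(I;H^{-1}(\R^3))$. The function $v=\dot u+{\rm i}\Delta u$ is bounded
in $L^\infty(I;L^2(\R^3))$ and solves $\dot v-{\rm i}\Delta v=h$. For this
equation, the Strichartz estimate \cite{KT} states that
\[
\|v\|_{L^2(J;L^6(\R^3))}\le C\big(\|v\|_{L^\infty(J;L^2(\R^3))}
+\|h\|_{L^1(J;L^2(\R^3))}\big),
\]
with $C$ independent of the interval $J$. Apply it to the Littlewood-Paley piece
$v_\mu$ of dyadic frequency $\mu\ge1$, for which $\|h_\mu\|_{L^2}\le C\mu$. The
right-hand side is bounded if $|J|\le1/\mu$. Covering $I$ by $C\mu$ such
intervals gives $\|v_\mu\|_{L^2(I;L^6)}\le C\mu^{1/2}$. As
$\Delta u_\mu={\rm Im}\,v_\mu$, we get
$\|\nabla u_\mu\|_{L^2(I;L^6)}\le C\mu^{-1/2}$. Summing over $\mu>\Lambda$, and
using Bernstein's inequality for the lower frequencies, we obtain
\[
\|\nabla u\|_{L^2(I;L^6)}\le C\Lambda^{-1/2}+\Lambda\,o(1)
\qquad\text{for every }\Lambda\ge1.
\]
Since $\nabla z$ is bounded in $L^\infty(I;L^6)$, it tends to zero in
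$L^6(I\times\Omega')$ for each $\Omega'\Subset\Omega$.

{\it The boundary layer.} Fix $\delta_0$ such that
$\ell={\rm dist}(\cdot,\Gamma)$ is smooth on $\{\ell<2\delta_0\}$, and put
$\nu=-\nabla\ell$ there. For small $\delta>0$ choose a smooth $\phi$ with
\[
\phi(s)=s\ \text{ on }[0,\delta],\qquad\phi=0\ \text{ on }[\delta_0,\infty),
\qquad0\le\phi\le2\delta,\qquad\phi'\ge-C\delta.
\]
Here and below $C$ is independent of $\delta$, and $o(1)$ refers to fixed
$\delta$. The field $b=\phi(\ell)\nabla\ell$ vanishes on $\Gamma$ and satisfies
$|b|\le2\delta$. As quadratic forms,
$\nabla b\ge1_{\{\ell<\delta\}}\nu\otimes\nu-C\delta\,\mathbb I$.

Put $Mw=b{\cdot}\nabla w+\frac12({\rm div}\,b)w$. Then $(w,Mw)=0$ for all
$w\in H^1(\Omega)$, and $\|Mz\|_{H^1}\le C\delta+o(1)$. In particular,
$(\ddot z,Mz)=\frac{\rm d}{{\rm d}t}(\dot z,Mz)$. Since $z$ is smooth in space,
we may take $w=Mz$ in \eqref{z} and find
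$\int_Ia(z,Mz)\d t\le C\delta+o(1)$. On the other hand,
\[
\partial_{ij}Mz=M\partial_{ij}z+\partial_ib_k\,\partial_{jk}z
+\partial_jb_k\,\partial_{ik}z+o(1)\qquad\text{in }L^2(\Omega),
\]
so $a(z,Mz)=2\int_\Omega\partial_ib_k\,\partial_{ij}z\,\partial_{kj}z\d x+o(1)$,
with summation over repeated indices. Hence
\begin{equation}\label{normal}
\int_I\int_{\{\ell<\delta\}}|\partial_\nu\nabla z|^2\d x\d t\le C\delta+o(1).
\end{equation}

Sobolev's inequality on $\R^3$, applied to $w(sx_1,sx_2,s^{-2}x_3)$ and optimized
in $s$, gives $\|w\|_{L^6}^6\le C\|\nabla w\|_{L^2}^4\|\partial_3w\|_{L^2}^2$.
Normal coordinates, a partition of unity on $\Gamma$, and even reflection turn
this into
\[
\|w\|_{L^6(\Omega)}^6\le C\|w\|_{H^1}^4\|\partial_\nu w\|^2
\qquad\text{for $w\in H^1(\Omega)$ supported in }\{\ell\le\delta_0\}.
\]
Take $w=\zeta(\ell/\delta)\nabla z$, where the cutoff $\zeta$ equals $1$ on
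$[0,\frac12]$ and $0$ on $[1,\infty)$. The terms containing $\zeta'$ are $o(1)$.
Thus \eqref{normal} gives
$\int_I\int_{\{\ell<\delta/2\}}|\nabla z|^6\d x\d t\le C\delta+o(1)$. As $\delta$
is arbitrary, this and the interior convergence prove the claim.
\end{proof}

\begin{proposition}[Convergence for $n\to\infty$]\label{prop-conv}
A subsequence of $(y_n,P_n,\oT)$ converges to a weak solution $(y,P,\theta)$ with
the continuity properties stated in Theorem~{\rm\ref{thm}}. Moreover,
$R_n\to\dot PP^{-1}$ strongly in $L^2(Q)$.
\end{proposition}

\begin{proof}
{\it Compactness.} By \eqref{est} and the Arzel\`a-Ascoli theorem, along a
subsequence $y_n\to y$ in $C(I;H^1)$ and $P_n,\oP,\uP\to P$ uniformly on $Q$. The
limits inherit the bounds \eqref{est-a}, are weakly continuous in $H^2$ and
$W^{1,q}$, and satisfy (iv). Also $P\in C(\overline Q;\GL)$. We may assume that
\[
\dot P_n\rightharpoonup\dot P,\qquad R_n\rightharpoonup R:=\dot PP^{-1},\qquad
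Z_n\rightharpoonup Z,\qquad X_n\rightharpoonup X\qquad\text{in }L^2(Q).
\]
Our choice of $\tau$ gives $\|\oy-y_n\|_{H^2}\le C\tau\lambda_n^{1/2}\to0$. So
Lemma~\ref{lem} and \eqref{Wgrowth} yield
\begin{equation}\label{stress}
\partial_FW(\nabla y_n,\uP)\to\partial_FW(\nabla y,P),\qquad
G_n\to G:=\partial_PW(\nabla y,P)\qquad\text{in }L^2(Q).
\end{equation}

For the temperature we use \cite[Thm.~5]{Si}: given Banach spaces
$Y_0\Subset Y\subset Y_1$, a bounded subset of $L^1(I;Y_0)$ is relatively compact
in $L^1(I;Y)$ if time translations are equicontinuous on it in the norm of
$L^1(I;Y_1)$. The functions $\Cv(\oT)$ are bounded in $L^1(I;W^{1,\gamma})$. By
(S3), \eqref{est}, and $H^3\subset W^{1,\infty}$, their variation in time is
bounded in $H^3(\Omega)^*$, which gives the equicontinuity. Since $\Cv^{-1}$ is
Lipschitz, we may assume that $\oT\to\theta\ge0$ strongly in $L^1(Q)$ and weakly
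in $L^\gamma(I;W^{1,\gamma})$. The shifted functions $\uT$ then also tend to
$\theta$ in $L^1(Q)$, and a.e.\ along a further subsequence.

{\it The momentum equation.} For fixed $w\in V_m$, the functions $(\dot y_n,w)$
are uniformly Lipschitz in time by (S1). Hence $\dot y$ is weakly continuous and
$\dot y_n(t)\rightharpoonup\dot y(t)$ in $L^2(\Omega)$ for every $t$. By
\eqref{stress},
\begin{equation}\label{mom}
\varrho(\dot y(t)-v_0,w)=\int_0^t\langle f(s,y,P),w\rangle-a(y,w)\d s.
\end{equation}
This extends to all $w\in H^2(\Omega)$ by density and implies (i).

{\it The flow rule.} From \eqref{EL} we get $ZP^{-\top}+G+X=0$. The graph of a
convex subdifferential is strongly-weakly closed, so $X\in\partial\Phi(P)$ a.e.\
in $I$. In particular, $-\kappa_1\Delta_qP=X\in L^2(Q)$.

The chain rule \cite[Lemme~3.3]{Br} says the following: if $\Phi$ is proper,
convex, and lower semicontinuous on a Hilbert space $H$, and if $P\in H^1(I;H)$
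and $X\in L^2(I;H)$ satisfy $X\in\partial\Phi(P)$ a.e., then $\Phi(P)$ is
absolutely continuous with derivative $(X,\dot P)$. For the discrete solution,
convexity gives $\int_0^T(X_n,\dot P_n)\d t\ge\Phi(P_n(T))-\Phi(P_0)$. Testing
\eqref{EL} by $\dot P_n$ and using \eqref{stress}, we thus obtain
\[
\limsup_{n\to\infty}\int_0^T(Z_n,R_n)\d t
\le\Phi(P_0)-\Phi(P(T))-\int_0^T(G,\dot P)\d t=\int_0^T(Z,R)\d t.
\]
By dominated convergence, $Z^\circ(\uT,R)$ converges strongly in $L^2(Q)$.
Therefore
\[
\limsup_{n\to\infty}a_\fR\|R_n-R\|_{L^2(Q)}^2
\le\limsup_{n\to\infty}\int_0^T\big(Z_n-Z^\circ(\uT,R),R_n-R\big)\d t\le0.
\]
For every $\tilde R\in L^2(Q)$ we can now pass to the limit in
\[
\int_Q\fR(\uT;\tilde R)-\fR(\uT;R_n)-Z_n{:}(\tilde R-R_n)\d x\d t\ge0.
\]
So $Z\in\partial_R\fR(\theta;R)$ a.e., which is (ii). By Vitali's theorem,
$\xi_n\to\xi(\theta,R)$ in $L^1(Q)$.

{\it The heat equation.} Test (S3) by $\tau\tilde\theta(t_{k-1})$ and sum over
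$k$. The first term becomes
\[
-\int_Q\Cv(\oT)\partial_t\tilde\theta\d x\d t
-\int_\Omega\Cv(\theta^0)\tilde\theta(0)\d x.
\]
The coefficients $\mathscr K(\oP,\uT)$ converge boundedly a.e. The gradients and
the traces of $\oT$ converge weakly in $L^\gamma$, while $\xi_n$,
$\theta_{\flat,n}$, and $\theta^0$ converge in $L^1$. This gives (iii).
Consequently $\Cv(\theta)\in W^{1,1}(I;H^3(\Omega)^*)$, with initial value
$\Cv(\theta_0)$.

Finally, use \eqref{beta} with $\beta=0$ on $[0,L]$ and $\beta=1$ on
$[L+1,\infty)$. Its right-hand side tends to zero as $L\to\infty$, uniformly in
$n$. Indeed, $\xi_n$ and $\theta_{\flat,n}$ are equi-integrable, and $\oT$ is
bounded in $L^1(Q)$ and $L^1(\Sigma)$. By the Dunford-Pettis theorem, almost all
values $\Cv(\theta(t))$ thus lie in one weakly compact subset of $L^1(\Omega)$.
The continuous representative in $H^3(\Omega)^*$ is therefore weakly continuous
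in $L^1(\Omega)$.
\end{proof}

It remains to examine the energy. For the equality we estimate the energy flux
through a spectral cutoff, in analogy with the commutator argument of \cite{CET}
for the Euler equations.

\begin{proposition}[Energy balance]\label{prop-en}
For the solution just constructed, let $D(t)$ be the left-hand side of
\eqref{balance} minus its right-hand side. Then $D(t)\le0$ for all $t\in I$. If
$\FE'$ is Lipschitz continuous or $\dot y\in L^1(I;H^1(\Omega))$, then
$D\equiv0$.
\end{proposition}

\begin{proof}
Testing the heat equation by $1$ and expanding $\|y-y_\flat\|_\Gamma^2$, we find
\[
D(t)=\cE(t,y(t),\dot y(t),P(t))-\cE(0,y_0,v_0,P_0)
+\int_0^t\!\!\int_\Omega\xi(\theta,R)\d x\d s-\cL(t;y).
\]
By the convexity of $\Phi$ and \eqref{EL}, for large $n$ the change of energy in
(S2) is at most
\[
\int_{I_k}\big(\partial_PW(\nabla\oy,P_n)+X_n,\dot P_n\big)\d t
=\int_{I_k}\!\int_\Omega\big(\partial_PW(\nabla\oy,P_n)-G_n\big){:}\dot P_n
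-\xi_n\d x\d t.
\]
The difference of stresses tends to zero in $L^2(Q)$, as in \eqref{stress}.
Adding these changes to the identity in \eqref{S1energy}, we get for $t\in I_k$
\[
\cE(t,y_n(t),\dot y_n(t),\uP(t))+\int_0^{t_{k-1}}\!\!\!\int_\Omega\xi_n\d x\d s
\le\cE(0,\Pi_ny_0,\Pi_nv_0,P_0)+\cL(t;y_n)+o(1).
\]
The first term is lower semicontinuous under the weak convergences at time $t$,
and the other terms converge. Hence $D(t)\le0$.

Now put $y^m=\Pi_my$. By \eqref{mom}, $y^m\in W^{2,\infty}(I;V_m)$ and
$\varrho(\ddot y^m,w)+a(y^m,w)=\langle f(t,y,P),w\rangle$ for $w\in V_m$. Taking
$w=\dot y^m$ and using the chain rule for $\Phi$, we obtain
\[
\frac{\rm d}{{\rm d}t}\big(\cE(t,y^m,\dot y^m,P)-\cL(t;y^m)\big)
=\big(\partial_PW(\nabla y^m,P)+X,\dot P\big)
+\langle f(t,y,P)-f(t,y^m,P),\dot y^m\rangle.
\]
For every $t$, $(y^m,\dot y^m)(t)\to(y,\dot y)(t)$ strongly in $H^2\times L^2$,
with a uniform bound. Also $(G+X){:}\dot P=-\xi(\theta,R)$. Integration in time
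and dominated convergence give
\begin{equation}\label{defect}
D(t)=\lim_{m\to\infty}\int_0^t\langle f(s,y,P)-f(s,y^m,P),\dot y^m\rangle\d s.
\end{equation}
The contribution of $g$ vanishes in the limit. The rest of the integrand is
bounded in modulus by
\[
C\big(\|\FE'(\nabla yP^{-1})-\FE'(\nabla y^mP^{-1})\|+\|y-y^m\|_{H^1}\big)
\|\dot y^m\|_{H^1}.
\]
The bracket is bounded and tends to zero at every time. If
$\dot y\in L^1(I;H^1)$, then $D\equiv0$ follows from
$\|\dot y^m\|_{H^1}\le C\|\dot y\|_{H^1}$. If $\FE'$ is Lipschitz, the bracket is
at most $C\|y-y^m\|_{H^1}$. The inequality $\|w\|_{H^1}^2\le C\|w\|\|w\|_{H^2}$
yields
\[
\|y-y^m\|_{H^1}\le C\lambda_m^{-1/4}\|y-y^m\|_{H^2},\qquad
\|\dot y^m\|_{H^1}\le C\lambda_m^{1/4}\|\dot y\|.
\]
The product is bounded and tends to zero at every time, so again $D\equiv0$.
\end{proof}

Propositions~\ref{prop-conv} and~\ref{prop-en} prove Theorem~\ref{thm}.

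\end{document}
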